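# A short proof of the algebraic Brascamp–Lieb inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Duncan's global Brascamp–Lieb inequality for maps with algebraic fibres. It has the same weight and the same dependence on the degrees, and an explicit constant. Earlier arguments rest on Guth's visibility lemma, whose proofs use algebraic topology. We instead put the space of polynomials in radial isotropic position, which takes one minimisation over $SL_D(\mathbb R)$. No Kakeya-type inequality is assumed and nothing is discretised.

## 1. Introduction

### The theorem

Let $L_j:V\to V_j$, $1\le j\le m$, be linear maps between Euclidean spaces, and let $p_j>0$. The Brascamp–Lieb constant $\mathrm{BL}(\mathbf L,\mathbf p)$ is the least $C$ such that
$$\int_V\prod_j (f_j\circ L_j)^{p_j}\le C\prod_j\Big(\int_{V_j}f_j\Big)^{p_j}$$
for all integrable $f_j\ge0$. It is $\infty$ if some $L_j$ is not onto.

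Degrees are geometric degrees:

- The degree of an algebraic set $X\subset\mathbb C^n$ is the sum of the degrees of its irreducible components.
- The degree of a $k$-dimensional submanifold of $\mathbb R^n$ is the least degree of an algebraic set of dimension at most $k$ that contains it.
- The degree of a $C^1$ map $B$, defined on a submanifold of $\mathbb R^n$, is the supremum of the degrees of its regular fibres $\{x: B(x)=z,\ dB(x)\text{ is onto}\}$.

Throughout, $C_n=192n^2$ and $P=\sum_{j=1}^m p_j$.

**Theorem 1.** *Let $M\subset\mathbb R^n$ be an embedded $d$-dimensional $C^1$ submanifold of finite degree, with surface measure $\sigma$. Let $M_j$ be Riemannian manifolds of dimensions $n_j\geq 1$, and suppose that $\sum_j p_jn_j=d$. Let $B_j$ be $C^1$ maps of finite degree into $M_j$, each defined either on an open neighbourhood of $M$ or on $M$ alone. Then for all integrable $f_j\ge0$,*
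$$\int_M\prod_{j=1}^m f_j(B_j(x))^{p_j}\,\frac{d\sigma(x)}{\mathrm{BL}(d\mathbf B(x)|_{T_xM},\mathbf p)}\le C_n^{nP}\deg M\prod_{j=1}^m\Big(\deg B_j\int_{M_j}f_j\Big)^{p_j}.\tag{1}$$

This contains the main theorem of Duncan [D]. There $M$ is an open subset of a variety, and the $B_j$ are *quasialgebraic*: they are smooth on a dense open set, and their fibres are open subsets of varieties. To apply Theorem 1, omit the factors with $p_j=0$ and discard the non-smooth points, as is done in [D, §2.1]. Duncan assumes that each $B_j$ extends to an open subset of $\mathbb R^n$. In Theorem 1 one may use the degree either of the extension or of the map on $M$.

**A remark on degrees.** If a $k$-dimensional manifold is cut out transversally by $n-k$ polynomials, its degree is at most the product of their degrees. So (1) also holds with degrees defined by such products.

The arXiv text of [D] words its definition using the *maximum* degree of the defining polynomials. Read literally, this would make the inequality false. Take $M=\mathbb R^2$, $m=p_1=1$ and $B(x)=(q(x_1),q(x_2))$, where $q$ is the Chebyshev polynomial of degree $\ell$. For $f$ supported in $(-1,1)^2$, the left side is $\ell^2\int f$, which is not $O(\ell\int f)$. The geometric degree is the one needed in the Kakeya-type theorem that [D] invokes. It also agrees with the statement in [D] that the degree of a finite set is its cardinality.

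### Previous proofs

Duncan deduces the theorem from the Kakeya–Brascamp–Lieb inequality of Zhang [Z] and Zorin-Kranich [ZK]. She approximates the functions $f_j\circ B_j$ by overlapping tubes around finitely many fibres. Gressman [Gr1] derives a related continuous inequality from the same source. The most direct route I know is Gressman's later paper [Gr2], which covers polynomial maps on $\mathbb R^n$ and starts from Guth's visibility lemma [Gu].

All these arguments depend on that lemma. Guth proved it using cohomology. The simpler proof of Carbery and Valdimarsson [CV], streamlined in [ZK], uses the Borsuk–Ulam theorem, a mollification on the sphere of polynomials, a coloured net in the space of ellipsoids, and the isoperimetric inequality.

### What is new

The new contribution is the proof of Proposition 3 below. Its statement is a version of Gressman's reformulation of the visibility lemma [Gr2, Lemma 1]. Our proof uses none of the four ingredients just listed.

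We put the polynomials of degree at most $N$ in isotropic position. The resulting map from $\mathbb R^n$ to a sphere cannot be nearly constant on *any* set of mass much larger than $N^{-n}$. This bounds its derivative from below and handles all ellipsoids at once. Bézout's inequality bounds the derivative from above along the fibres. Hölder's inequality then gives the theorem.

To my knowledge, this is the first proof of Theorem 1 that avoids algebraic topology. It also proves Guth's endpoint multilinear Kakeya inequality (§5).

Several ideas are borrowed. Radial isotropic position is due to Barthe [Ba] and Forster [F]. The convex body $K$ in §3 is modelled on the one that defines Guth's visibility. Intersecting independently translated hypersurfaces is an idea of Zhang [Z]. The Gaussian computation is the usual one for zeros of random functions [EK]. Everything we need from these sources is proved below.

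### Standard facts used

Besides basic measure theory and the area and coarea formulas, we use only the following.

- **John's theorem.** An origin-symmetric convex body $K\subset\mathbb R^n$ contains a unique ellipsoid $\mathcal E$ of maximal volume. It is centred at $0$, depends continuously on $K$, and satisfies $K\subset\sqrt n\,\mathcal E$.
- **Bézout's inequality** [H]. For algebraic sets, $\deg(X\cap X')\le\deg X\cdot\deg X'$.
- **Generic finiteness.** A regular map from a complex variety of dimension at most $k$ to $\mathbb C^k$ has finite fibres outside a proper algebraic subset of $\mathbb C^k$.
- **Linear images** [H]. Passing to the Zariski closure of the image of an algebraic set under a linear map increases neither dimension nor degree.

## 2. The weight

Write $J(L)=\det(LL^*)^{1/2}$ for the volume spanned by the rows of $L$. When $\sum_j p_j\dim V_j=\dim V$, put
$$W(\mathbf L)=\inf_{T\in GL(V)}\ |\det T|^{-1}\prod_jJ(L_jT)^{p_j}.$$
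It is known that $W=1/\mathrm{BL}$ (compare [Gr1, Lemma 1]), but we need only the easy inequality. Part (b) below follows the idea of [BBCF].

**Lemma 2.**

(a) $1/\mathrm{BL}(\mathbf L,\mathbf p)\le W(\mathbf L)$.

(b) *$W$ is continuous.*

(c) *Let $L_0,L_1,\dots,L_m$ be defined on $\mathbb R^n$, with $L_0$ onto. Let $V=\ker L_0$, $p_0=1$ and $\sum_{j\ge1}p_j\dim V_j=\dim V$. Then*
$$W(L_0,L_1,\dots,L_m)\ge J(L_0)\,W(L_1|_V,\dots,L_m|_V).$$

*Proof.* (a) We may assume that every $L_j$ is onto. Given $T$, let $\Pi_j$ be the orthogonal projection onto $(\ker L_jT)^\perp$. Define $f_j$ by $f_j(L_jTv)=e^{-\pi|\Pi_jv|^2}$. Then $\int f_j=J(L_jT)$, and
$$\int_V\prod_j(f_j\circ L_j)^{p_j}=|\det T|\det\Big(\sum_jp_j\Pi_j\Big)^{-1/2}\ge|\det T|.$$
The last step is the AM–GM inequality, since $\sum_jp_j\Pi_j$ has trace $\dim V$.

(b) As an infimum of continuous functions, $W$ is upper semicontinuous. For the other direction, let $\mathbf L^s\to\mathbf L$, and choose $T_s$ attaining $W(\mathbf L^s)$ to within $1/s$. Multiplying $T_s$ on the right by an orthogonal map changes nothing. So we may take $T_s=R_s\Lambda_s$, with $R_s$ orthogonal and $\Lambda_s$ diagonal. Every subsequence has a further subsequence along which $R_s$ converges, so we may assume $R_s\to R$.

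For $\Lambda=\operatorname{diag}(\lambda_i)$, the Cauchy–Binet formula gives
$$J(A\Lambda)^2=\sum_I(\det A_I)^2\prod_{i\in I}\lambda_i^2,$$
where $\det A_I$ runs over the maximal minors of $A$. Fix $0<\theta<1$. For large $s$, each maximal minor of $L_j^sR_s$ is, in absolute value, at least $\theta$ times the corresponding minor of $L_jR$. Hence $J(L_j^sR_s\Lambda_s)\ge\theta J(L_jR\Lambda_s)$, and so $W(\mathbf L^s)+1/s\ge\theta^PW(\mathbf L)$. Let $s\to\infty$ and then $\theta\to1$.

(c) Let $T\in GL(\mathbb R^n)$. After multiplying on the right by an orthogonal map, we may assume $TV=V$. Then $T$ is block triangular with respect to $V\oplus V^\perp$, with diagonal blocks $T'$ and $T''$. The claim follows from
$$|\det T|=|\det T'||\det T''|,\qquad J(L_0T)=J(L_0)|\det T''|,\qquad J(L_jT)\ge J(L_j|_V\,T').\qquad\square$$

## 3. The key proposition

**Proposition 3.** *Let $g$ be a continuous, compactly supported probability density on $\mathbb R^n$, and let $\Omega=\{g>0\}$. There is a continuous map $x\mapsto T_x$ from $\Omega$ to $SL_n(\mathbb R)$ with the following property. For every $0\le k<n$, every $C^1$ map $B$ of finite degree from $\Omega$ to an $(n-k)$-dimensional Riemannian manifold, and every Borel function $f\ge0$ on that manifold,*
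$$\int_\Omega f(B(x))\,J(dB(x)T_x)\,g(x)^{k/n}\,dx\le C_n^k\deg B\int f.\tag{2}$$

We first construct the isotropic position.

**Lemma 4.** *Let $\mu$ be an absolutely continuous probability measure on $\mathbb R^n$. Let $N\ge1$ and $D=\binom{N+n}{n}$. There is a nowhere vanishing polynomial map $Q:\mathbb R^n\to\mathbb R^D$ of degree at most $N$ such that $u=Q/|Q|$ satisfies*
$$\int\langle e,u\rangle^2\,d\mu=\frac1D\qquad\text{for every unit vector }e\in\mathbb R^D.$$

*Proof.* Let $Q_0$ be the vector of all monomials of degree at most $N$. One of them is $1$, so $u_0=Q_0/|Q_0|$ is defined everywhere. We minimise the continuous function
$$\phi(A)=\int\log|Au_0|\,d\mu,\qquad A\in SL_D(\mathbb R).$$

The zero set of a nonzero polynomial is $\mu$-null. By compactness of the unit sphere, there is therefore $\eta\in(0,1)$ such that
$$\mu\{|\langle e,u_0\rangle|<\eta\}\le \frac1{2D}\qquad\text{for every unit vector } e.$$
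Given $A$, the singular value decomposition shows that $\|A\|\ge1$, that $|Au_0|\ge\|A\|^{1-D}$, and that $|Au_0|\ge\|A\|\,|\langle e,u_0\rangle|$ for some unit vector $e$. Use the first bound on $|Au_0|$ where $|\langle e,u_0\rangle|<\eta$, and the second elsewhere. This gives
$$\phi(A)\ge\tfrac12\log\|A\|+\log\eta.$$
Hence $\phi$ attains its minimum at some $A$.

Put $Q=AQ_0$. For every traceless matrix $S$,
$$0=\frac{d}{ds}\Big|_{s=0}\phi(\exp(sS)A)=\int\langle Su,u\rangle\,d\mu.$$
Take $S=ee^*-D^{-1}\mathrm{Id}$. $\square$

*Proof of Proposition 3.* We write $\mathbb B(x,r)$ for a closed ball, $\mathbb B=\mathbb B(0,1)$, and $\operatorname{avg}$ for a mean value with respect to Lebesgue measure.

**Step 1. A rational map into a sphere.** Choose $\varepsilon>0$ so small that the function
$$h(y)=\max_{\mathbb B(y,(n+1)\varepsilon)}g$$
has $\int h\le2$. Let $\psi(y)=(1,y)/\sqrt{1+|y|^2}$. We have $|\langle\psi(y),\psi(y')\rangle|<1$ when $y\ne y'$. By compactness we can therefore fix $N$ such that $\langle\psi(y),\psi(y')\rangle^{2N}\le\frac14$ whenever $y\in\operatorname{supp}h$ and $|y-y'|=\varepsilon$.

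Apply Lemma 4 with this $N$ and with $\mu$ proportional to $h\,dy$. Define
$$\Phi=u\otimes u\otimes\psi^{\otimes2N}.$$
Then $|\Phi|=1$. The components of $\Phi$ are polynomials of degree at most $4N$ divided by $|Q|^2(1+|y|^2)^N$. This denominator has degree at most $4N$ and no real zeros. The kernel
$$\kappa(y,y')=\langle\Phi(y),\Phi(y')\rangle=\langle u(y),u(y')\rangle^2\,\langle\psi(y),\psi(y')\rangle^{2N}$$
is nonnegative. By Lemma 4 with $e=u(y)$,
$$\int\kappa(y,y')h(y')\,dy'\le\frac2D\le2\Big(\frac nN\Big)^n\qquad\text{for all }y.\tag{3}$$
By the choice of $N$,
$$\kappa(y,y+v)\le\tfrac14\qquad\text{if }y\in\operatorname{supp}h\text{ and }|v|=\varepsilon.\tag{4}$$

**Step 2. The derivative of $\Phi$ is large.** Fix $x\in\Omega$. Note that $h\ge g(x)>0$ on $\mathbb B(x,(n+1)\varepsilon)$. Define a seminorm and a symmetric convex set by
$$\|v\|_x=\operatorname*{avg}_{y\in\mathbb B(x,(n+1)\varepsilon)}|d\Phi(y)v|,\qquad K=\{v\in\mathbb R^n:\|v\|_x\le\tfrac16\}.$$
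Since $|\Phi|=1$,
$$1-\kappa(y,y+v)\le|\Phi(y+v)-\Phi(y)|\le\int_0^1|d\Phi(y+sv)v|\,ds.$$
Average this over $y\in\mathbb B(x,n\varepsilon)$. If $v\in K$ and $|v|\le\varepsilon$, we obtain
$$\operatorname*{avg}_{y\in\mathbb B(x,n\varepsilon)}\kappa(y,y+v)\ge1-\Big(1+\frac1n\Big)^n\|v\|_x\ge\frac12.\tag{5}$$

By (4) and (5), $K$ contains no vector of length $\varepsilon$. By convexity $K\subset\mathbb B(0,\varepsilon)$, so (5) holds for every $v\in K$. Integrate (5) over $K$ and use (3):
$$\frac12\,g(x)|K|\le\operatorname*{avg}_{y\in\mathbb B(x,n\varepsilon)}\int_K\kappa(y,y+v)h(y+v)\,dv\le2\Big(\frac nN\Big)^n.\tag{6}$$

Write the John ellipsoid of $K$ as $rT_x\mathbb B$, where $r>0$ and $T_x$ is positive definite with determinant $1$. The norm $\|\cdot\|_x$ depends continuously on $x$, and hence so does $T_x$. Since $|\mathbb B|\ge(2/\sqrt n)^n$, (6) gives $r\le2n^{3/2}/(Ng(x)^{1/n})$. Since $K\subset\sqrt n\,rT_x\mathbb B$,
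$$\|T_xw\|_x\ge\frac{|w|}{6\sqrt n\,r}\ge\frac{Ng(x)^{1/n}}{12n^2}\,|w|\qquad\text{for all }w\in\mathbb R^n.\tag{7}$$

**Step 3. Random functions with a large Jacobian.** Let $a$ be a standard Gaussian vector in the target space of $\Phi$. Let $t$ be independent of $a$ and uniform in $\mathbb B(0,(n+1)\varepsilon)$. Define a random rational function and a random covector field by
$$F(x)=\langle a,\Phi(x+t)\rangle,\qquad\xi(x)=\mathbf 1_{\{|F(x)|\le1\}}\,dF(x).$$
Since $|\Phi|=1$, the vectors $\Phi(y)$ and $d\Phi(y)v$ are orthogonal. So, given $t$, the variables $F(x)$ and $dF(x)v$ are independent centred Gaussians, with standard deviations $1$ and $|d\Phi(x+t)v|$. For a standard Gaussian $Z$ we have $\mathbb P(|Z|\le1)\,\mathbb E|Z|=0.54\ldots>\frac12$. Therefore $\mathbb E|\xi(x)v|\ge\frac12\|v\|_x$, and (7) gives
$$\mathbb E|\xi(x)T_xw|\ge\frac{Ng(x)^{1/n}}{24n^2}\qquad\text{for every unit vector }w.\tag{8}$$

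Let $(F_i,\xi_i)$, $1\le i\le k$, be independent copies of $(F,\xi)$. Appending a row $\zeta$ to a matrix $L$ multiplies $J(L)$ by the distance from $\zeta$ to the row space of $L$. This distance is at least $|\zeta w|$ for any unit vector $w\in\ker L$.

Append the rows $\xi_1(x)T_x,\dots,\xi_k(x)T_x$ to $dB(x)T_x$ one at a time. At each stage, condition on the earlier rows and apply (8). Since $\det T_x=1$, we get
$$\mathbb E\,\big|\det\big(dB(x),\xi_1(x),\dots,\xi_k(x)\big)\big|\ge\Big(\frac{N}{24n^2}\Big)^kg(x)^{k/n}\,J(dB(x)T_x).\tag{9}$$

**Step 4. Counting.** Fix a realisation of $\mathbf F=(F_1,\dots,F_k)$. Write $F_i=q_i/r_i$, where $q_i,r_i$ are polynomials of degree at most $4N$ and $r_i$ has no real zeros. Let $Y_z$ be the regular fibre of $B$ over $z$. It lies in an algebraic set $X$ with $\dim X\le k$ and $\deg X\le\deg B$.

Apply generic finiteness to $\mathbf F$ on $X\setminus\{r_1\cdots r_k=0\}$. For almost every $c\in\mathbb R^k$, each point of $Y_z\cap\mathbf F^{-1}(c)$ is then an isolated point of $X\cap\bigcap_i\{q_i=c_ir_i\}$. By Bézout's inequality, there are at most $(4N)^k\deg B$ such points.

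The area formula for the map $(B,\mathbf F)$ now gives
$$\begin{aligned}\int_\Omega f(B)\,|\det(dB,\xi_1,\dots,\xi_k)|\,dx&=\int f(z)\int_{[-1,1]^k}\#\big(Y_z\cap\mathbf F^{-1}(c)\big)\,dc\,dz\\&\le(8N)^k\deg B\int f.\end{aligned}$$
Take expectations and use (9). The powers of $N$ cancel, and $8\cdot24n^2=C_n$. This proves (2). $\square$

## 4. Proof of Theorem 1

By Lemma 2(a), it suffices to prove (1) with $W$ in place of $1/\mathrm{BL}$. We may assume $n_j\le d$ for all $j$, since otherwise the weight vanishes.

We may also assume that the $f_j$ are continuous and compactly supported. Indeed, monotone convergence then gives (1) for lower semicontinuous $f_j\ge0$. Every nonnegative integrable function lies everywhere below such a function with nearly the same integral.

### Open subsets of $\mathbb R^n$

Let $d=n$, so that $M$ is an open set $U$. We show that
$$\int_UW(d\mathbf B)\prod_j(f_j\circ B_j)^{p_j}\,dx\le C_n^{n(P-1)}\prod_j\Big(\deg B_j\int f_j\Big)^{p_j}.\tag{10}$$

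Take $\chi\in C_c(U)$ with $0\le\chi\le1$, and put
$$G=\chi\,W(d\mathbf B)\prod_j(f_j\circ B_j)^{p_j},\qquad I=\int G.$$
By Lemma 2(b), $G$ is continuous. We may assume $I>0$. Apply Proposition 3 to $g=G/I$.

Put $k_j=n-n_j$. The scaling condition says that $\sum_jp_jk_j=n(P-1)$. By the definition of $W$, we have $W(d\mathbf B(x))\le\prod_jJ(dB_j(x)T_x)^{p_j}$. Hence, on $\Omega$,
$$I\,g^P=G\,g^{P-1}\le\prod_j\Big(f_j(B_j)\,J(dB_j\,T_x)\,g^{k_j/n}\Big)^{p_j}.\tag{11}$$
Take $P$-th roots and integrate over $\Omega$. Hölder's inequality with exponents $P/p_j$, followed by (2), gives
$$I^{1/P}\le\prod_j\Big(C_n^{k_j}\deg B_j\int f_j\Big)^{p_j/P}.$$
Letting $\chi\uparrow1$ proves (10).

### Submanifolds

Let $d<n$. As in [D], we add one more map with exponent $1$. We take its fibres to be translates of a piece of $M$.

By Fubini's theorem on the Grassmannian, some $(n-d)$-dimensional subspace $E$ is complementary to $T_xM$ for almost every $x\in M$. These points $x$ form an open set $M^\circ\subset M$. It suffices to bound the integral over an open set $M'$ with compact closure in $M^\circ$.

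The map $(x,w)\mapsto x+w$ is a local diffeomorphism from $M^\circ\times E$ to $\mathbb R^n$. It is injective on the compact set $\overline{M'}\times\{0\}$, and hence on a neighbourhood of that set. Let $E_r=\{w\in E:|w|<r\}$. For small $r$, the map is thus a diffeomorphism from $M'\times E_r$ onto an open set $U$. Define
$$B_0:U\to E,\qquad B_0(x+w)=w.$$
The fibres of $B_0$ are the translates $M'+w$. So $\deg B_0\le\deg M$ and $\ker dB_0(x+w)=T_xM$.

If $B_j$ is defined near $M$, then it is defined on $U$ for small $r$. If it is defined only on $M$, extend it by $B_j(x+w)=B_j(x)$. This does not increase its degree: if a regular fibre in $M$ lies in an algebraic set $X$, the extended fibre lies in the image of $X\times E_{\mathbb C}$ under addition.

Apply (10) to $B_0,B_1,\dots,B_m$, with $p_0=1$ and $f_0=\mathbf 1_{E_r}/|E_r|$. This $f_0$ is allowed because it is lower semicontinuous. The scaling condition holds, and the exponents now sum to $P+1$. By Lemma 2(c) and the coarea formula for $B_0$,
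$$\begin{aligned}\int_{M'}\operatorname*{avg}_{w\in E_r}\Big[W\big(d\mathbf B(x+w)|_{T_xM}\big)\prod_{j=1}^mf_j(B_j(x+w))^{p_j}\Big]\,d\sigma(x)\qquad\\ \le C_n^{nP}\deg M\prod_{j=1}^m\Big(\deg B_j\int f_j\Big)^{p_j}.\end{aligned}$$
By Lemma 2(b), the expression in square brackets is continuous in $w$. Let $r\to0$ and apply Fatou's lemma. This proves Theorem 1. $\square$

## 5. A by-product: endpoint multilinear Kakeya

This section is not needed for Theorem 1. Let $n\ge2$, and let $\mathcal T_1,\dots,\mathcal T_n$ be finite families of infinite tubes of radius $1$ in $\mathbb R^n$. Suppose that their unit directions satisfy $|\det(e_{\tau_1},\dots,e_{\tau_n})|\ge\theta>0$ whenever $\tau_j\in\mathcal T_j$ for each $j$. Guth's theorem [Gu] states that
$$\int_{\mathbb R^n}\prod_j\Big(\sum_{\tau\in\mathcal T_j}\mathbf 1_\tau\Big)^{1/(n-1)}\lesssim_n\theta^{-1/(n-1)}\prod_j(\#\mathcal T_j)^{1/(n-1)}.$$

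To prove it, let $\pi_\tau:\mathbb R^n\to e_\tau^\perp$ be the orthogonal projection. Choose $0\le f_\tau\in C_c(e_\tau^\perp)$ with $\mathbf 1_\tau\le f_\tau\circ\pi_\tau$ and $\int f_\tau\lesssim_n1$. For $T\in SL_n(\mathbb R)$ we have $J(\pi_\tau T)=|T^{-1}e_\tau|$. So Hadamard's inequality gives $\prod_jJ(\pi_{\tau_j}T)\ge\theta$. With a cutoff $\chi$ as in §4, it follows that
$$G:=\chi\Big(\theta\prod_j\sum_{\tau\in\mathcal T_j}f_\tau\circ\pi_\tau\Big)^{1/(n-1)}\le\prod_j\Big(\sum_{\tau\in\mathcal T_j}(f_\tau\circ\pi_\tau)\,J(\pi_\tau T)\Big)^{1/(n-1)}.$$

Let $I=\int G$, which we may assume is positive. Apply Proposition 3 to $g=G/I$ and take $T=T_x$. As in (11), on $\Omega$ we get
$$I^{(n-1)/n}g\le\prod_j\Big(\sum_{\tau\in\mathcal T_j}(f_\tau\circ\pi_\tau)\,J(\pi_\tau T_x)\,g^{1/n}\Big)^{1/n}.$$
Integrate, apply Hölder's inequality, and use (2) for each $\pi_\tau$, which has degree $1$. This gives $I^{n-1}\lesssim_n\prod_j\#\mathcal T_j$. Let $\chi\uparrow1$. $\square$
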